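# Crystals are modules over the derived ring of differential operators: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang proved that quasi-coherent crystals on a possibly singular scheme are modules over its derived ring of differential operators. We give a short proof in the same generality. Taylor expansion and the Artin–Rees lemma give an explicit left adjoint to evaluation of crystals. The resulting monad is identified with the ring of differential operators by a universal property.

## 1. Introduction

Write $Q(Y)$ for the unbounded quasi-coherent derived ∞-category of a scheme or ring $Y$. For a closed subset $Z$, write $Q_Z(Y)$ for the objects supported on $Z$, and $\Gamma_Z$ for the right adjoint of their inclusion. Tensor products, fibre products, Hom, limits and pushforwards are derived.

For a separated map $X\to S$, the *derived ring of differential operators* is
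$$D=D_{X/S}=\Gamma_\Delta\,\pi_1^\times\mathcal O_X\ \in\ Q_\Delta(X\times_SX),$$
where $\Delta$ is the diagonal and $\pi_1^\times$ is right adjoint to $\pi_{1*}$. For $X=\operatorname{Spec}A$ and $S=\operatorname{Spec}k$, it is $\Gamma_\Delta\operatorname{Hom}_k(A,A)$, with composition as product. The main theorem of [J1] (Theorem 6.3 and Appendix B there) is the following.

**Theorem 1 (Jiang).** *Let $S$ be a Noetherian scheme, and let $X\to S$ be separated, of finite type and of finite Tor-dimension. Evaluation on $X$ lifts to a canonical equivalence*
$$\operatorname{QCoh}\big((X/S)_{\rm dR}\big)\simeq D_{X/S}\text{-Mod}.$$
*The same holds for quasi-coherent crystals on the big and the small infinitesimal sites, compatibly with the restriction functors.*

**Previous work.** The smooth case goes back to Grothendieck [Gr]. The formula for $D$ appears in Smith–Van den Bergh [SV]. Gaitsgory and Rozenblyum [GR] treat singular schemes over a field of characteristic zero, using ind-coherent sheaves. For affine complex varieties, Yang [Y] identifies Kashiwara's category with modules over the endomorphisms of a compact generator. Jeffries, Mallory, Miller, Pollitz and Quinlan-Gallego [JM+] give dg models for $D$ and a derived Kashiwara equivalence.

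Jiang's is the only proof of Theorem 1 in this generality that I know (see also his thesis [J3]). It has six steps:

1. Compactness and duality results for diagonally supported sheaves [J2].
2. A resolution of module categories, and its dual, identifying $D$-modules with stratifications.
3. Kashiwara's equivalence for these modules.
4. The $h$-descent theorem of Bhatt–Scholze, to construct a functor to crystals.
5. Čech descent along an embedding, and Greenlees–May duality, to show that this functor is an equivalence.
6. A cofinality argument for the small site.

**What is new.** The proof in §§2–4 uses none of these steps and treats the three kinds of crystal at once. It rests on two observations.

* On affine $X$, evaluation of crystals is corepresented by an explicit complex built from ordinary differential operators on a polynomial ring. This follows from the definition of a crystal and Artin–Rees.
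* $D$ is the universal diagonally supported algebra acting on $\mathcal O_X$. So the comparison of algebras exists globally and without choices, and no multiplication has to be computed.

Some ingredients are borrowed. Barr–Beck is used for crystals in [GR] and [J1]. Perfectness over a polynomial ring is used in [Y] and [J1]. The crystal $G$ below is the continuous dual of Grothendieck's linearization of the structure sheaf [Gr]. Lemma 4 is a standard argument in derived completion.

The appendix is not used to prove Theorem 1. It checks that Jiang's other description of the product on $D$ agrees with ours, and recovers his structure theorem for $D$-Mod. No result of [J1] or [J2] is assumed anywhere.

## 2. Reduction to one proposition

We use three general facts. The first two serve to define $D$ as an algebra.

**(K) Kernels** ([BFN, Theorem 1.2], [SAG, §9.4]). For quasi-compact quasi-separated $S$ and $S$-schemes $Y,Y'$, the formula $K\star F=\pi_{1*}(K\otimes\pi_2^*F)$ identifies $Q(Y\times_SY')$ with the colimit-preserving $Q(S)$-linear functors $Q(Y')\to Q(Y)$. Composition corresponds to convolution.

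**(E) Endomorphism algebras** ([HA, §4.7.1]). Let a monoidal ∞-category act on an ∞-category containing an object $N$. Suppose $D\star N\to N$ is final among maps $K\star N\to N$. Then $D$ has a unique algebra structure with a module structure on $N$ extending this map, and it is final among algebras acting on $N$.

**(B) Barr–Beck** ([HA, Theorem 4.7.3.5]). Let $e:\mathcal A\to\mathcal B$ be a conservative, colimit-preserving functor of presentable ∞-categories with a left adjoint $L$. Then $e$ identifies $\mathcal A$ with the category of modules over the monad $eL$.

### The ring

The category $\mathcal H=Q_\Delta(X\times_SX)$ contains the unit $\Delta_*\mathcal O_X$ and is closed under convolution. It acts on $Q(X)$. Since $K\star\mathcal O_X=\pi_{1*}K$, the definition of $D$ says that
$$\operatorname{Hom}(K,D)\simeq\operatorname{Hom}(K\star\mathcal O_X,\mathcal O_X)\qquad(K\in\mathcal H).\tag{1}$$
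By (E), $D$ is an algebra in $\mathcal H$. We write $D$-Mod for its modules in $Q(X)$. In the affine case, (E) applied to the category of all bimodules makes $D\to\operatorname{Hom}_k(A,A)$ an algebra map. So the product is composition of operators.

### Crystals

A *thickening over $X$* consists of a finite type $S$-scheme $T$, a closed subscheme $U$ defined by a nilpotent ideal, and an $S$-map $u:U\to X$. A morphism is an $S$-map $T'\to T$ restricting to an $X$-map $U'\to U$. Let $\mathcal C(X)$ be any one of the following categories:

* all thickenings (the big infinitesimal site);
* those for which $u$ is an open immersion (the small site);
* those with $U=T_{\rm red}$ (the points of $(X/S)_{\rm dR}$).

Put
$$\operatorname{Crys}(X)=\lim_{T\in\mathcal C(X)^{\rm op}}Q(T).$$
The sheaves $\mathcal O_T$ form a crystal $\mathcal O$. In each case $T=X$ is an object of $\mathcal C(X)$, with $U=X$ or $U=X_{\rm red}$. Evaluation on it is a colimit-preserving $Q(S)$-linear functor
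$$e:\operatorname{Crys}(X)\to Q(X).$$

*The functor $e$ is conservative.* Suppose $eM=0$. For any thickening, the morphisms $T\leftarrow U\to X$ in $\mathcal C(X)$ give $M_T\otimes\mathcal O_U=0$. Since $\mathcal O_T$ is a finite extension of $\mathcal O_U$-modules, $M_T=0$.

Suppose $e$ has a left adjoint $L$. Then $L$ is $Q(S)$-linear: the map $L(F\otimes N)\to F\otimes LN$ is invertible for dualizable $F$, and such $F$ generate $Q(S)$. By (K), the monad $eL$ is an algebra $E$ in $Q(X\times_SX)$. It acts on $\mathcal O_X=e\mathcal O$ through the counit:
$$\alpha:\ E\star\mathcal O_X=eLe\mathcal O\longrightarrow e\mathcal O=\mathcal O_X .$$

**Proposition 2.** *Under the hypotheses of Theorem 1:*

*(a) $e$ has a left adjoint $L$;*

*(b) $E$ is supported on the diagonal;*

*(c) for every $K\in\mathcal H$, the map $\operatorname{Hom}(K,E)\to\operatorname{Hom}(K\star\mathcal O_X,\mathcal O_X)$ induced by $\alpha$ is an isomorphism.*

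**Proof of Theorem 1, given Proposition 2.** By (a) and (B), $\operatorname{Crys}(X)\simeq E\text{-Mod}$. By (b) and (E), the action on $\mathcal O_X$ gives an algebra map $E\to D$. By (c) and (1), it is an isomorphism. No choices were made.

Restriction from the big site to either of the other two categories commutes with $e$ and preserves $\mathcal O$. It is therefore restriction of scalars along an algebra map $D\to D$ respecting the action on $\mathcal O_X$. By (E), this map is the identity. ∎

## 3. The affine case

Let $S=\operatorname{Spec}k$ and $X=\operatorname{Spec}A$. Write
$$A=P/I,\qquad P=k[x_1,\dots,x_d],\qquad P_n=P/I^n.$$
Each $P_n$ defines an object of $\mathcal C(X)$, again with $U=X$ or $U=X_{\rm red}$.

By Zariski descent we may use only affine thickenings. We write them as rings $B$, with a quotient $\bar B$ and a map $A\to\bar B$. Thus presheaves are covariant in $B$, and $\mathcal O(B)=B$. Crystals form a full subcategory of the derived category of presheaves of $\mathcal O$-modules. They are the complexes $M$ for which all the maps
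$$B'\otimes_BM(B)\to M(B')\tag{2}$$
are isomorphisms. If $h_B$ is the presheaf represented by $B$ and $\mathcal O[h_B]$ is the free module on it, then $\operatorname{Hom}(\mathcal O[h_B],M)=M(B)$.

### Taylor expansion

Let $h(B)$ be the set of $k$-algebra maps $\phi:P\to B$ lifting $P\to A\to\bar B$. It is nonempty because $P$ is a polynomial ring. Each $\phi$ kills a power of $I$, so $h=\operatorname{colim}_n h_{P_n}$.

A choice of $\phi\in h(B)$ gives coordinates $t_i=1\otimes x_i-\phi(x_i)\otimes1$, with $B\otimes_kP=B[t]$. Put
$$B_n=B[t]/(t_1,\dots,t_d)^n.$$
This is a finite free $B$-module, with dual $B_n^*$. It is also a thickening with the same quotient $\bar B$, through $t\mapsto0$. Let
$$G(B)=\bigcup_nB_n^*\ \subset\ \operatorname{Hom}_B(B[t],B)=\operatorname{Hom}_k(P,B)$$
be the submodule of elements killed by a power of $(t)$. These are the ordinary differential operators from $P$ to $B$.

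Changing $\phi$ changes each $t_i$ by a nilpotent element of $B$. So $G(B)$ is independent of $\phi$, and is functorial in $B$. It is free on the basis dual to the monomials in $t$, and this basis is compatible with any map $B\to B'$. Hence $G$ is a crystal. It carries a commuting action of $P$.

Each $\phi\in h(B)$ is itself an operator, of order zero in its own coordinates. This gives a map
$$\delta:\mathcal O[h]\to G,\qquad[\phi]\mapsto\phi .$$
It is $P$-linear if $f\in P$ acts on $[\phi]$ by the scalar $\phi(f)$.

**Lemma 3.** *For every crystal $M$, the map $\delta$ induces a $P$-linear isomorphism*
$$\operatorname{Hom}(G,M)\xrightarrow{\ \sim\ }\operatorname{Hom}(\mathcal O[h],M)=\lim_nM(P_n).$$

*Proof.* Hom is global sections of the internal Hom. So it suffices to prove that $\delta$ induces an isomorphism after restricting to the category of thickenings $B'$ under a fixed $B$.

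Choose $\phi\in h(B)$. An element of $h(B')$ is then a $B$-algebra map $B[t]\to B'$ sending each $t_i$ into the nilpotent ideal $\ker(B'\to\bar B')$. Thus, on this category,
$$h=\operatorname{colim}_nh_{B_n},\qquad G=\operatorname{colim}_n\ \mathcal O\otimes_BB_n^* .$$
Moreover $\delta$ is the colimit of the maps $\delta_n:\mathcal O[h_{B_n}]\to\mathcal O\otimes_BB_n^*$ that regard a $B$-algebra map $B_n\to B'$ as a $B$-linear map.

The map $\delta_n$ is classified by $\mathrm{id}\in B_n\otimes_BB_n^*$. Applying $\operatorname{Hom}(-,M)$ to it therefore gives
$$B_n\otimes_BM(B)\to M(B_n).$$
This is the map (2), so it is an isomorphism. Take the limit over $n$. ∎

### Returning from the formal neighbourhood to $X$

The Tor-dimension hypothesis is used only to see that **$A$ is a perfect $P$-module**. For an ordinary $P$-module $N$, the complex $A\otimes_PN$ is the Koszul complex of the $d$ elements $1\otimes x_i-x_i\otimes1$ acting on $A\otimes_kN$. Hence $A$ has finite Tor-dimension over $P$, say at most $r$, with $r\ge1$. Since $A$ is finite over the Noetherian ring $P$, it is perfect.

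**Lemma 4.** *For every crystal $M$, the natural map $A\otimes_P\lim_nM(P_n)\to M(A)$ is an isomorphism.*

*Proof.* Let $F_n\in Q(P_n)$ be the fibre of $A\otimes_PP_n\to A$. Since $A$ is perfect, $A\otimes_P-$ commutes with limits. Also $M(A)=A\otimes_{P_n}M(P_n)$. So the fibre of our map is
$$\lim_n\ F_n\otimes_{P_n}M(P_n).$$

The homology of $F_n$ consists of the modules $\operatorname{Tor}_i^P(A,P_n)$ for $1\le i\le r$. These towers are pro-zero. Indeed, for a finite module $R/R'$ with $R$ finite free,
$$\operatorname{Tor}^P_1(R/R',P_n)=(R'\cap I^nR)/I^nR'$$
is pro-zero by Artin–Rees. Dimension shifting gives the higher Tor groups.

A composite of $r$ maps that vanish on homology, between complexes with homology in the same $r$ consecutive degrees, is zero. This follows by induction from the truncation triangles. So for each $n$ there is $m>n$ such that $F_m\to F_n$ is zero in $Q(P_m)$.

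Tensoring this map over $P_m$ with $M(P_m)$ gives, by (2), the transition map
$$F_m\otimes_{P_m}M(P_m)\to F_n\otimes_{P_n}M(P_n).$$
That map is therefore zero, and the limit vanishes. ∎

### Proof of Proposition 2 in the affine case

**(a)** Let $A^\vee=\operatorname{Hom}_P(A,P)$. Lemmas 3 and 4 give natural $A$-linear isomorphisms
$$eM\simeq A\otimes_P\operatorname{Hom}(G,M)\simeq\operatorname{Hom}_P\big(A^\vee,\operatorname{Hom}(G,M)\big).\tag{3}$$
By the tensor–Hom adjunction, $e$ has the left adjoint
$$L(N)=G\otimes_PA^\vee\otimes_AN .$$

**(b)** It follows that, as an $A$-bimodule over $k$,
$$E=G(A)\otimes_PA^\vee=\operatorname{Hom}_P(A,G(A)).$$
Use the coordinates $t$ attached to the quotient map $P\to A$. They cut out the diagonal in $\operatorname{Spec}(A\otimes_kA)$. Since $G(A)$ vanishes after inverting any $t_i$, so does $E$.

**(c)** We first identify $\alpha$. The map $\varepsilon:G\to\mathcal O$, $\theta\mapsto\theta(1)$, satisfies $\varepsilon\delta[\phi]=1$ for all $\phi$. So under (3), the element $1\in e\mathcal O$ corresponds to $1\otimes\varepsilon$. The counit $Le\mathcal O\to\mathcal O$ is therefore the composite
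$$G\otimes_PA^\vee\to G\xrightarrow{\varepsilon}\mathcal O,$$
whose first map comes from the dual of $P\to A$. In other words, $\alpha$ evaluates at $1$ twice:
$$\operatorname{Hom}_P(A,G(A))\to G(A)\to A .$$

Next, the usual formula for local cohomology over the Noetherian ring $A[t]$ gives
$$\Gamma_{(t)}\operatorname{Hom}_k(P,A)=\operatorname{colim}_n\operatorname{Hom}_{A[t]}\big(A_n,\operatorname{Hom}_A(A[t],A)\big)=\operatorname{colim}_nA_n^*=G(A).$$
Hence, for $K\in\mathcal H$,
$$\begin{aligned}
\operatorname{Hom}_{A\otimes_kA}(K,E)&\simeq\operatorname{Hom}_{A\otimes_kP}(K,G(A))\\
&\simeq\operatorname{Hom}_{A\otimes_kP}(K,\operatorname{Hom}_k(P,A))\\
&\simeq\operatorname{Hom}_A(K,A).
\end{aligned}$$
The middle step holds because $K$ is supported on $t=0$. The first and last steps are the adjunctions between restriction and coinduction, and each evaluates at $1$. So the composite is the map induced by $\alpha$. ∎

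## 4. Gluing

Call an open $V\subset X$ *good* if Proposition 2 holds for $V\to S$. If $V$ maps into an open $S'\subset S$, replacing $S$ by $S'$ changes neither $\mathcal C(V)$ nor $V\times_SV$. So by §3, affine opens lying over affine opens of $S$ are good.

**Claim.** *If $X$ has a finite open cover $(V_i)$ such that $V_\sigma=\bigcap_{i\in\sigma}V_i$ is good for every nonempty $\sigma$, then $X$ is good.*

The claim suffices. An open lying over an affine open of $S$ is separated, so the claim applies to any finite affine cover of it. Then apply the claim to the preimage in $X$ of a finite affine cover of $S$.

*Proof of the claim.* **(a)** For a thickening $T$ and an open $V\subset X$, let $T_V\subset T$ be the open subscheme with underlying set $u^{-1}(V)$. The functor $T\mapsto T_V$ is right adjoint to the inclusion $\mathcal C(V)\to\mathcal C(X)$. Therefore
$$\operatorname{Crys}(V)=\lim_{T\in\mathcal C(X)^{\rm op}}Q(T_V).$$
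Zariski descent on each $T$ now gives $\operatorname{Crys}(X)=\lim_\sigma\operatorname{Crys}(V_\sigma)$.

For an inclusion of opens $j:V\to W$, the pushforwards along $T_V\to T_W$ commute with base change in $T$. So they define the right adjoint $j_*$ of restriction of crystals. Taking $T=X$ gives $e_Wj_*\simeq j_*e_V$. If $V$ and $W$ are good, passing to left adjoints shows that the canonical map $L_Vj^*\to j^*L_W$ is an isomorphism. Thus the functors $L_{V_\sigma}$ glue, with their units and counits, to a left adjoint $L$ of $e$.

**(b)** For $j:V=V_\sigma\to X$ we have $j^*eL\simeq e_VL_Vj^*$. In terms of kernels,
$$E|_{V\times_SX}\simeq(1\times j)_*E_V.$$
The object $E_V$ is supported on the diagonal of $V$, which is closed in $V\times_SX$ by separatedness. So $E$ is supported on $\Delta$. Also $E|_{V\times_SV}=E_V$, and $\alpha$ restricts to $\alpha_V$.

**(c)** Let $K\in\mathcal H$. Since $K$ is supported on the diagonal,
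$$(K\star\mathcal O_X)|_V=K|_{V\times_SV}\star\mathcal O_V,$$
and the opens $V_i\times_SV_i$ cover the support of $K$. So the map in (c) is the limit over $\sigma$ of the corresponding maps for the $V_\sigma$. These are isomorphisms. ∎

This completes the proof of Proposition 2 and of Theorem 1.

## Appendix. Jiang's other presentations

In the body of [J1], the product on $D$ is obtained from the monad of a simplicial colimit. We check that it is the product of §2. The same argument recovers [J1, Theorem 0.2], including the spectral case.

Call a spectral scheme *bounded* if it is Noetherian with bounded structure sheaf. Call a map *admissible* if it is separated, almost of finite presentation and of finite Tor-amplitude. Let $X\to S$ be an admissible map of bounded spectral schemes. The definition of $D$ in §2 applies unchanged.

Put $\mathcal M=Q(X)$ and $\mathcal H_n=\mathcal H_n(X)=Q_\Delta(X^{n+1})$, with products taken over $S$. The $\mathcal H_n$ are simplicial under pushforward, and cosimplicial under pullback followed by $\Gamma_\Delta$. Colimits and tensor products are those of presentable categories, and Fun means colimit-preserving functors.

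**Theorem 5 (Jiang).** *There are equivalences*
$$D^{\rm op}\text{-Mod}\simeq\mathcal M\otimes_{\mathcal H}\mathcal M\simeq\operatorname{colim}\mathcal H_\bullet,\qquad D\text{-Mod}\simeq\operatorname{Fun}_{\mathcal H}(\mathcal M,\mathcal M)\simeq\lim\mathcal H_\bullet .$$
*The functor $\mathcal H_0\to\operatorname{colim}\mathcal H_\bullet$ is the free module functor. Both categories satisfy descent for étale covers of $X$, proper admissible surjections onto $X$, and fpqc covers of $S$.*

Jiang defines the product on $D^{\rm op}$ by the monad of $\mathcal H_0\to\operatorname{colim}\mathcal H_\bullet$. So the second sentence identifies his product with ours.

We use two standard facts about supports.

1. For bounded $W$, the category $Q_Z(W)$ is generated by its perfect complexes [SAG, §10.3.2]. It is also generated by the residue fields of the points of $Z$. For an ordinary affine scheme this is [N, Theorem 2.8]. The general case follows from a finite affine cover and the finite Postnikov filtration of $\mathcal O_W$.
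2. $Q_Z(W)$ is the retract of $Q(W)$ cut out by the idempotent $\Gamma_Z\mathcal O_W$. So the Künneth formula and self-duality [SAG, §9.4] hold with supports. That is, fibre products of pairs $(W,Z)$ give relative tensor products, and $Q_Z(W)$ is self-dual over $Q(S)$. The dual of pushforward is pullback followed by $\Gamma$.

**Lemma 6.** *Let $g:W'\to W$ be an admissible map of bounded spectral schemes. Let $Z'\subset W'$ be closed and proper over $W$, with image $Z$. Then the right adjoint $g^\times$ of $g_*:Q_{Z'}(W')\to Q_Z(W)$ is colimit-preserving, $Q(W)$-linear and conservative.*

*Proof.* Let $K$ be perfect and supported on $Z'$. Then $g_*K$ is bounded and coherent by properness, and has finite Tor-amplitude by the projection formula. So it is perfect. Hence $g^\times$ preserves colimits. It is linear because dualizable objects generate $Q(W)$.

The pushforward of the residue field at $z'\in Z'$ is a nonzero sum of copies of the residue field at $g(z')$. So the image of $g_*$ generates, and $g^\times$ is conservative. ∎

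*Proof of Theorem 5.* **The equivalences.** Apply Lemma 6 to $a=\pi_{1*}=(-)\star\mathcal O_X:\mathcal H\to\mathcal M$. Its right adjoint commutes with the action of the kernels $\Delta_*F$. These generate $\mathcal H$ by fact 1, so the right adjoint is $\mathcal H$-linear.

When the right adjoint of $(-)\star N$ is linear, conservative and colimit-preserving, it identifies $\mathcal M$ with right modules in $\mathcal H$ over the endomorphism algebra of $N$ [HA, Proposition 4.8.5.8]. So $\mathcal M\simeq\operatorname{RMod}_D(\mathcal H)$, with $a$ the free module functor. By [HA, Theorems 4.8.4.6 and 4.8.4.1],
$$\mathcal M\otimes_{\mathcal H}\mathcal M\simeq\operatorname{RMod}_D(\mathcal M)=D^{\rm op}\text{-Mod},\qquad\operatorname{Fun}_{\mathcal H}(\mathcal M,\mathcal M)\simeq D\text{-Mod}.$$

The next step is Jiang's. The maps that keep the first coordinate make $\mathcal H_{\bullet+1}\to\mathcal M$ an augmented simplicial $\mathcal H$-module. Its underlying diagram of categories is split, so it is a colimit diagram. By fact 2, $\mathcal H_{n+1}=\mathcal H\otimes_{\mathcal M}\mathcal H_n$. Hence the map $(F,K)\mapsto p_*(\pi_1^*F\otimes K)$, where $p$ omits the first coordinate, is a simplicial equivalence
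$$\mathcal M\otimes_{\mathcal H}\mathcal H_{\bullet+1}\simeq\mathcal H_\bullet.$$
This gives the colimit formula, and identifies the functor from $\mathcal H_0$ with $1\otimes a$. Applying $\operatorname{Fun}_{Q(S)}(-,Q(S))$ gives the limit formula.

**Proper descent.** Let $Y\to X$ be a proper admissible surjection with Čech nerve $Y_\bullet$. Fix $n$. Put $\mathcal A=\mathcal H_n(X)$ and $\mathcal B=\mathcal H_n(Y)$, and let $g:Y^{n+1}\to X^{n+1}$ be the induced map. By fact 2, the functor
$$c:\operatorname{colim}_m\mathcal H_n(Y_m)\to\mathcal A$$
becomes an equivalence after applying $\mathcal B\otimes_{\mathcal A}-$, since the diagram then splits.

For any $\mathcal A$-module $\mathcal N$, the functor $g^\times\otimes1:\mathcal N\to\mathcal B\otimes_{\mathcal A}\mathcal N$ preserves colimits. The image of its left adjoint $g_*\otimes1$ generates, by Lemma 6. So by (B), $\mathcal N$ is monadic over $\mathcal B\otimes_{\mathcal A}\mathcal N$. The functor $c$ commutes with both adjoints, so it identifies the two monads and is an equivalence.

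Taking the colimit over $n$ gives descent for $D^{\rm op}$-modules, as a colimit along pushforwards or equivalently a limit along their right adjoints. Dualizing gives descent for $D$-modules.

**Étale and fpqc descent.** For étale $Y\to X$, excision gives $\mathcal H_n(Y)=Q(Y)\otimes_{Q(X)}\mathcal H_n(X)$, with $Q(X)$ acting through any one coordinate. Similarly, a base change $S'\to S$ tensors $\mathcal H_n$, and the equivalences above, with $Q(S')$. So each $\mathcal H_n$ inherits both kinds of descent from $Q$.

The categories $D$-Mod and $D^{\rm op}$-Mod are limits of the $\mathcal H_n$ over the face maps alone. The transition functors are respectively the pullbacks and the functors $g^\times$ of Lemma 6. Both are linear, so they commute with these base changes. Descent follows because limits commute with limits. ∎
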